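# Evolution on a Smooth Landscape beyond the Mean-Field Blowup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-population dynamics of the smooth-landscape model of Kessler, Levine, Ridgway and Tsimring after its mean-field equation has diverged. At the blowup time the mean birth rate jumps from order one to an explicit multiple of $\log N$, where $N$ is the population size. On that scale it then follows a deterministic delay equation with no adjustable cutoff. For $1\ll t\ll\sqrt N$ it is asymptotic to $\frac29\mu^2t^3\log(N/t^2)$, where $\mu$ is the mutation probability. The known constant-velocity state therefore cannot set in before times of order $\sqrt N$. These results are proved for the stochastic model itself.

## I. Introduction

Kessler, Levine, Ridgway and Tsimring [1], prompted by experiments on RNA viruses [2] and by the model of Ref. [3], analyzed a population whose birth rates mutate in unit steps. They described it at two extremes. For fixed $N$ and $t\to\infty$, the mean birth rate $\bar x$ grows on average with velocity
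$$v_\infty=\mu\,\frac{N(N-1)}{2(N+1)}.$$
For fixed $t$ and $N\to\infty$, mean-field theory applies, but only until a finite time $t^*$ at which it diverges. They left three questions open. Is there a regime between these two? How does the time needed to approach $v_\infty$ depend on $N$? What cutoff correctly repairs mean-field theory?

Later work has mostly concerned steady fitness waves in models with a fixed generation time. Heuristic theories [3–6] give the speed $(24D^2\log N_{\rm eff})^{1/3}$ for mutational diffusion constant $D$. Here $N_{\rm eff}\approx ND^{1/3}/\gamma$, with $\gamma$ the birth rate. For Moran models with a fixed mutation rate, rigorous bounds on the speed are due to Yu, Etheridge and Cuthbertson [7] and Kelly [8]. Durrett and Mayberry [9] and Schweinsberg [10] obtained sharp limits for rare beneficial mutations. Without the constraint of fixed size, there are results on the wave profile [11] and on growth along paths [12,13]. None of these theorems covers the model of Ref. [1], where the rates of birth, death and mutation all grow without bound. To our knowledge, no large-$N$ limit beyond $t^*$ is known for it.

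In this paper we obtain that limit for all $t=o(\sqrt N)$. Theorem 1 describes the blowup and its sequel, and Theorem 2 identifies the intermediate regime. The law in Theorem 2 is the one suggested by inserting $D=\mu\bar x/2$ and $\gamma=\bar x$ into the heuristic steady speed. Its proof does not assume a steady wave.

We borrow several ideas. Following population sizes on a logarithmic scale, along paths on which they stay large, comes from Refs. [9,12,13]. Delayed feedback between the leading edge and the mean appears in Refs. [6,10]. The constraint that repairs mean-field theory is the freezing condition of Derrida and Spohn [14]. Controlling a log-partition function by its overlap is standard for directed polymers [15].

## II. Preliminaries

### A. The Discrete Model

Individual $i$ gives birth at rate $x_i\in\{1,2,\dots\}$. The baby has rate $x_i+\xi$, where $\xi=\pm1$ with probability $\mu/2$ each and $\xi=0$ otherwise. For a parent at 1, the value $\xi=-1$ is replaced by 0. After each birth, one of the $N+1$ individuals is removed uniformly at random. Initially all $x_i=n_0$. Both $n_0$ and $\mu\in(0,1]$ are fixed.

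We speed up the clock by the factor $1+1/N$, which affects neither theorem. Then $x_j$ is replaced by $x_i+\xi$ at rate $x_i/N$ for every ordered pair $(i,j)$, including $i=j$. Every individual thus dies at rate $\bar x$. The process does not explode, since its maximum is dominated by a Yule process.

We write $\mathcal L$ for the generator and "w.h.p." for "with probability tending to one". Constants $C$ may depend on parameters that are fixed before the limit is taken.

### B. Mean-Field Theory

Put $K(\theta)=\log\sum_ie^{\theta x_i}$ and $\phi(\theta)=1+\mu(\cosh\theta-1)$. The mean-field equation of Ref. [1] is $\partial_tK=\phi K'-\bar x$. Its characteristics are described by
$$\Theta'=\phi(\Theta),\qquad\Theta(0)=0,\qquad t^*=\int_0^\infty\frac{d\theta}{\phi(\theta)},\tag{1}$$
and $\Theta(s)\to\infty$ as $s\uparrow t^*$.

In an actual population $K$ is convex, and for $\theta>0$,
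$$\bar x\le\frac{K(\theta)-\log N}{\theta}\le K'(\theta)\le\max_ix_i\le\frac{K(\theta)}\theta .\tag{2}$$
In particular $K(\theta)/\theta$ is nonincreasing. This is the constraint that mean-field theory violates.

### C. Continuation past the Blowup

Let
$$h(s)=\frac{\Theta(s)}{\phi(\Theta(s))},\qquad c_\mu=\frac1{\max h}=\min_{\theta>0}\frac{\phi(\theta)}\theta .$$
Define $m(t)=0$ for $t<t^*$, and
$$m(t)=\min_{0<s<t^*}\frac{1+\int_{t-s}^tm(r)\,dr}{h(s)}\qquad(t\ge t^*).\tag{3}$$
Then $m(t^*)=c_\mu$. Write $M(t)=\int_0^tm$.

**Theorem 1.** *As $N\to\infty$, $\bar x(t)/\log N\to m(t)$ in probability, uniformly on compact subsets of $[0,\infty)\setminus\{t^*\}$. For $t<t^*$, $\bar x(t)$ is bounded in probability.*

**Theorem 2.** *If $N\to\infty$, $t\to\infty$ and $t/\sqrt N\to0$, then in probability*
$$\frac{\bar x(t)}{t^3\log(N/t^2)}\longrightarrow\frac{2\mu^2}9 .$$

We first record the properties of $m$ that will be needed.

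**Lemma 1.** *Equation (3) has a unique nonnegative, locally bounded solution. It is nondecreasing, is continuous on $[t^*,\infty)$, and tends to infinity. Let $\tau(t)$ be the largest value of $t-s$ among the minimizers in (3). Then $\tau$ is nondecreasing.*

*Proof.* The function $h$ vanishes at both ends of $(0,t^*)$. The right side of (3) is at most $c_\mu(1+M(t))$, and a minimizer has $1/h(s)\le m(t)$. On bounded time intervals we may therefore restrict $s$ to a compact subset of $(0,t^*)$. The right side is then Lipschitz in $M$. Picard iteration gives a unique solution, which is locally Lipschitz on $[t^*,\infty)$.

The function $H(t,r)=1+M(t)-M(r)-h(t-r)m(t)$ is nonnegative and vanishes at $r=\tau(t)$. Since $1-h'=h\,\phi'(\Theta)$, we have for almost every $t$
$$\partial_tH=h(t-r)\big[m(t)\phi'(\Theta(t-r))-m'(t)\big].$$
This derivative must vanish at $r=\tau(t)$. Hence $m'=m\,\phi'(\Theta(t-\tau(t)))>0$, and $H(\cdot,r)$ decreases strictly wherever $\tau(t)<r$.

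Suppose $\tau(t')<\tau(t_1)$ with $t'>t_1$. Since $\tau$ is upper semicontinuous, there is a last time $t_2<t'$ with $\tau(t_2)\ge\tau(t_1)$. Then $H(\cdot,\tau(t_2))$ becomes negative just after $t_2$, which is impossible.

Finally, $h(s)\le s$ gives $m(t)\ge m(t-t^*)+1/t^*$. ∎

## III. Moment Equations

### A. Exponential Moments

Choose a set of individuals at time $t_0$, and let $\mathcal A_t$ consist of its surviving members and their descendants. Let $\dot\theta=-\phi(\theta)$, with $\theta$ and $t-t_0$ bounded, and put
$$Z_t=e^{\int_{t_0}^t\bar x}\sum_{i\in\mathcal A_t}e^{\theta(t)x_i}.$$
In the drift of $Z$, births are cancelled by $\dot\theta$ and deaths by the prefactor. The rule at $x=1$ leaves a term $b_tZ_t$, where $b_t$ is $\frac\mu2(1-e^{-\theta})$ times the share of the sum carried by that site.

Thus $b$ is bounded, and $Ze^{-\int b}$ is a nonnegative local martingale. Consequently
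$$\mathbb P\Big(\sup_tZ_t>R\,Z_{t_0}\Big)\le C/R.\tag{4}$$
The predictable quadratic variation of this martingale grows at a rate at most
$$Ce^{2\int_{t_0}^t\bar x}\sum_{i\in\mathcal A_t}(x_i+\bar x)e^{2\theta x_i}.\tag{5}$$

Apply (4) to the whole population, with $\theta(t)=\Theta(a-t)$ and $a<t^*$. Together with (2), this shows that $\sup_{t\le t^*-\delta}\bar x(t)$ is bounded in probability. That proves Theorem 1 before $t^*$.

Concavity of the logarithm and (2) also give $\mathcal LK(1)\le\phi(1)K(1)+1$. Hence, for fixed $T$,
$$\mathbb E\max_ix_i(T)=O(\log N),\qquad\sup_{t\le T}\max_ix_i(t)=O(\log N)\ \text{in probability}.\tag{6}$$

### B. The Soft Minimum

For $\lambda>0$ let
$$\hat x_\lambda=-\frac1\lambda\log\Big(\frac1N\sum_ie^{-\lambda x_i}\Big).$$
It is at most $\bar x$ and is nonincreasing in $\lambda$. We have $\sum x_ie^{-\lambda x_i}\le\bar x\sum e^{-\lambda x_i}$, and the boundary term is negative here. So
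$$\mathcal Le^{-\lambda\hat x_\lambda}\le(\phi(\lambda)-1)\,N^{-1}\sum_ix_ie^{-\lambda x_i}.$$
For $X'\ge1/\lambda$ we have $xe^{-\lambda x}\le X'(e^{-\lambda x}+e^{-\lambda X'})$. Therefore
$$\mathcal LF\le(\phi(\lambda)-1)X'F,\qquad F=e^{-\lambda\hat x_\lambda}+e^{-\lambda X'}.\tag{7}$$

### C. Two Scalings

Consider a sequence of populations with arbitrary initial states, together with numbers $L\to\infty$, $\sigma$ and $X$. Put $\ell=L/\sigma$, and use the variables
$$r=t/\sigma,\qquad z=(x-X)/\ell,\qquad p=\theta/\sigma,\qquad J(r)=\int_0^r\bar z .$$
We call $p$ the slope. Two cases will be treated together:

- **Scaling I:** $\sigma=1$, $X=0$ and $L=\log N$.
- **Scaling II:** $\sigma\to0$, $\mu X\sigma^3/L\to1$ and $\log(N/X\sigma)\sim L$.

In both cases $X\sigma+L=Ne^{-L+o(L)}$.

In these variables the summands of $Z$ are, up to a common constant,
$$\exp L\Big[pz_i+J-\int\beta(p)\,dr+o(1)\Big].$$
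In scaling I, $\beta=0$ and $dp/dr=-\phi(p)$. In scaling II, $\beta=p^2/2$ and $dp/dr\to-1$.

For a step of length $\eta$ with final slope $q$, let $P(q)$ be the limiting initial slope and let $B(q)=\int\beta\,dr$. Put
$$G(z,q)=P(q)z+B(q).$$
Explicitly, $P=\Theta(\Theta^{-1}(q)+\eta)$ and $B=0$ in scaling I. In scaling II, $P=q+\eta$ and $B=((q+\eta)^3-q^3)/6$. We write $\Delta J$ for the increment of $J$ over a step.

Take any $\nu$ of order $L^{1/4}$, and set $Y=(\hat x_{\nu/\ell}-X)/\ell$, so that $Y\le\bar z$. Use (7) with $X'=X+A\ell$ and fixed $A\ge1$. The growth rate in (7), per unit of $r$, is $O(\nu^2/L)$. Thus
$$e^{-\nu Y}+e^{-\nu A}\ \text{ is a supermartingale, up to a factor }e^{o(1)r}.\tag{8}$$
In particular, over a bounded time, $\min(Y,A)$ w.h.p. does not fall by any fixed amount below its value at a given stopping time.

Next apply (4), with $R=L$, to the whole population with initial slope zero. At the end of the step, w.h.p.,
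$$N^{-1}\sum_ie^{-Lqz_i}\le e^{-L(\Delta J-B_0-o(1))},\qquad\text{so}\qquad\Delta J\le qY+B_0+o(1).\tag{9}$$
The second inequality follows from Jensen's inequality. Here $(q,B_0)=(\Theta(\eta),0)$ in scaling I, and $(q,B_0)\to(\eta,\eta^3/6)$ in scaling II.

## IV. The Ancestry of the Bulk

Fix times $0<s_0\le a\le T$, with $s_0<t^*$ in scaling I. The characteristic that ends at position $y$ with slope zero at time $a$ has slope $p(s)$ and position $z_y(s)$ at time $a-s$. These and an associated function $\Gamma$ are:

| | $p(s)$ | $z_y(s)$ | $\Gamma(s)$ |
|---|---|---|---|
| I | $\Theta(s)$ | $y/\phi(\Theta(s))$ | $1+J(a)-J(a-s)$ |
| II | $s$ | $y-s^2/2$ | $1+J(a)-J(a-s)-s^3/6$ |

Put $U_y(s)=\Gamma(s)-p(s)z_y(s)$. On the logarithmic scale, this is the number of ancestors at $z_y(s)$ that would produce a full population at $y$ in mean-field theory. Define
$$y^*(a)=\sup\{y:\ U_y>0\text{ on }[0,s_0],\ U_y(s_0)>1\}.$$
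Let $E_A$ be the event that $|Y|\le A$ on $[0,T]$.

**Proposition 2.** *In either scaling, $\mathbb P\big(E_A\cap\{Y(a)<y^*(a)-\varepsilon\}\big)\to0$ for all $A\ge1$ and $\varepsilon>0$.*

The reason is that a population centered below $y^*$ would need more than $N$ ancestors. The proof occupies the rest of this section.

### A. Short Steps

For an interval $I$, let $n$ be the number of individuals in $I$ at time $r$, and put $u_r(I)=1+L^{-1}\log(n/N)$. Summing over their descendants at time $r+\eta$, put
$$\mathcal K(q)=1+L^{-1}\log\Big(N^{-1}\sum e^{Lqz_i}\Big).$$
By (4), w.h.p.,
$$\mathcal K(q)\le u_r(I)+\sup_IG(\cdot,q)-\Delta J+o(1).\tag{10}$$
This also holds for half-lines, provided $P(q)\ne0$.

There is a matching lower bound. Given $\varepsilon$ and $R$, there is an $\eta_0>0$ with the following property. Suppose $I\subset[-R,R]$, $|q|\le R$, and both $|I|$ and $\eta$ are at most $\eta_0$. Then w.h.p. either $u_r(I)<\varepsilon$, or $J$ moves by more than $\eta_0$ during the step, or
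$$\mathcal K(q)\ge u_r(I)+\inf_IG(\cdot,q)-\Delta J-o(1).\tag{11}$$

To prove this, fix $z\in I$ and stop when $J$ has moved by $\eta_0$. For small $\eta_0$ the slope stays in $[-R-1,R+1]$. Put $R'=2R+3$, and apply (4) along two flows whose slopes stay above $R'$ and below $-R'$ respectively. Then w.h.p., throughout the step,
$$\sum\cosh\big(LR'(z_i-z)\big)\le ne^{CL\eta_0}.$$
We also have $x_i\le C(X+\ell)\cosh(L(z_i-z))$ and $\int\bar x\,dt\le C(X\sigma+L)$. By (5), the quadratic variation divided by the square of the initial value of $Z$ is at most
$$n^{-1}(X\sigma+L)e^{CL\eta_0}\le e^{-(\varepsilon-C\eta_0-o(1))L}.$$
Here $C$ does not depend on $\eta_0$, so we may take $\eta_0<\varepsilon/C$. Stop the martingale when its quadratic variation reaches this bound. Chebyshev's inequality shows that $Z$ w.h.p. keeps a fixed fraction of its initial value, which is (11).

### B. Limit Histories

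Suppose an event contained in $E_A$ has probability not tending to zero. Restrict times to a countable dense set containing all the points $a-ks_0/n$, and restrict the other parameters to rational values. Then (9)–(11) form a countable family of estimates, each holding w.h.p. By a diagonal argument we can choose, along a subsequence, realizations in the event on which each estimate eventually holds.

On these realizations $J(r)+Ar$ is nondecreasing, and (9) gives $\Delta J\le3A\eta+o(1)$ for small $\eta$. Along a further subsequence, $J$ therefore converges uniformly to a Lipschitz function, and each $u_r(I)$ converges in $[-\infty,1]$. We call the result a *limit history* and keep the same symbols for the limits. Put
$$u_r(z)=\inf\{u_r(I):I\text{ open},\ z\in I\}.$$
This function is upper semicontinuous and at most 1.

Fix $\varepsilon$ and $R$, and consider positions and slopes of modulus at most $R-1$. For all sufficiently short steps, the following two rules hold.

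**Backward rule.** If $u_{r+\eta}(y)>0$, there is a $z$ with $|z-y|\le3/R$ such that
$$u_{r+\eta}(y)+qy\le u_r(z)+G(z,q)-\Delta J\quad\text{for all }|q|\le R.\tag{12}$$

Indeed, apply (10) with $q=\mp R$ to the ancestors lying more than $2/R$ to the right or left of $y$. Their descendants near $y$ have exponent at most $1-2+O(\eta)<0$, so they can be ignored. Cover the remaining ancestors by finitely many intervals of length $\omega$. One of these intervals supplies the exponent $u_{r+\eta}(y)$, and (10) gives (12) for it, with error $O(\omega)$. Let $\omega\to0$ and use compactness and upper semicontinuity. Continuity extends the result from rational $q$ to all $q$.

**Forward rule.** If $u_r(z)>\varepsilon$ and $y=\partial_qG(z,q)$, then
$$u_{r+\eta}(y)+qy\ge u_r(z)+G(z,q)-\Delta J.\tag{13}$$

Indeed, take $I\ni z$ of length $\omega$. By (10) and (11), $\mathcal K$ is within $O(\omega)$ of $u_r(I)+G(z,\cdot)-\Delta J$ near $q$. Use Markov's inequality at the slopes $q\pm\delta$, with $\omega\ll\delta\gamma$ and $\delta\ll\gamma$. It shows that descendants farther than $\gamma$ from $y$ carry an exponentially small share of the sum at slope $q$. Letting $\gamma\to0$ gives (13). Irrational $q$ follow by upper semicontinuity.

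### C. Following a Characteristic

**Lemma 3.** *In a limit history, suppose $U_y>0$ on $[0,s_0]$. Then $u_{a-s_0}(z_y(s_0))\le U_y(s_0)$. If also $U_y(s_0)>1$, then $u_a(y)<1$.*

*Proof.* Choose $\varepsilon,\rho>0$ so that $U_{y'}>\varepsilon$ on $[0,s_0]$ whenever $|y'-y|\le\rho$. Take $R$ large, and then divide $[0,s_0]$ into sufficiently short equal steps $\eta$. Consider the step from time $a-s-\eta$ to time $a-s$, and write $z=z_{y'}(s+\eta)$. The explicit formulas give
$$\partial_qG(z,p(s))=z_{y'}(s),\qquad U_{y'}(s+\eta)+G(z,p(s))-\Delta J=\Gamma(s).\tag{14}$$

We claim that at every grid point,
$$u_{a-s}(z_{y'}(s))\le U_{y'}(s)\qquad(|y'-y|\le\rho).\tag{15}$$
At $s=0$ this says $u\le1$. If it failed at $s+\eta$, then (13) and (14) would make it fail at $s$. This proves (15), and with it the first assertion.

Now suppose $u_a(y)=1$. We show by induction that equality holds in (15) for $y'=y$. Given equality at $s$, the backward rule supplies a point $z$ within $3/R$ of $z_y(s)$. For large $R$ and small $\eta$, this point is $z_{y'}(s+\eta)$ for some $|y'-y|\le\rho$. Hence, for $|q|\le R$,
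$$U_y(s)+qz_y(s)\le u_{a-s-\eta}(z)+G(z,q)-\Delta J\le U_{y'}(s+\eta)+G(z,q)-\Delta J .$$
At $q=p(s)$, both outer expressions equal $\Gamma(s)$. Their derivatives in $q$ must therefore agree there, and (14) gives $y'=y$. The middle expression then gives equality in (15) at $s+\eta$.

At $s_0$ we obtain $U_y(s_0)=u_{a-s_0}(z_y(s_0))\le1$. This proves the second assertion. ∎

To prove Proposition 2, suppose it fails, and construct a limit history inside the exceptional event. There $y^*(a)$ is bounded, so we may assume it converges to some $b$.

For $y<b$, the limiting $U_y$ satisfies both hypotheses of Lemma 3, so $u_a(y)<1$. By upper semicontinuity, any fixed interval $[-C,b-\varepsilon/2]$ contains at most a fraction $e^{-cL}$ of the population. By the first part of (9), individuals below $-C$ contribute at most $e^{-L}$ to $N^{-1}\sum e^{-\nu z_i}$ when $C$ is large. Since $\nu=o(L)$, we get $Y(a)\ge b-\varepsilon/2-o(1)$, a contradiction. ∎

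## V. The Breakdown of Mean-Field Theory

We now prove Theorem 1 on $(t^*,T]$, using scaling I. Here $Y\ge0$, and by (6) the event $E_A$ has probability arbitrarily close to one for large $A$.

### A. The Jump

Fix a small $\eta>0$. We first show that $Y$ is bounded away from zero after time $t^*+\eta$.

Let $k=\lfloor zL\rfloor$, with $z>0$ small. For $t\le\eta$ put
$$f(x,t)=\binom{k-1}{x-1}\Big(\frac{\mu(\eta-t)}2\Big)^{k-x}\quad(x\le k),\qquad f(x,t)=0\quad(x>k).$$
Then $\partial_tf(x)+\frac12\mu x f(x+1)=0$, so $e^{\int_0^t\bar x}\sum_if(x_i,t)$ is a local submartingale. Its initial value is at least $N(\mu\eta/2)^k$.

We have $f\le2^k$, and $\int_0^\eta\bar x$ is bounded in probability. Its quadratic variation is therefore w.h.p. at most $4^kN^{1+o(1)}$. For small $z$, this is negligible against the square of the initial value. At time $\eta$ the sum counts the individuals at site $k$, so w.h.p. there are at least $N^{1-z\kappa-o(1)}$ of them, where $\kappa=\log(2/\mu\eta)$.

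Choose $a\in(t^*,t^*+\eta)$ with $\Theta(a-\eta)>\kappa$. Put $s_0=a-\eta$ and $y=z\,\phi(\Theta(s_0))$, and take $z$ so small that $y<c_\mu$. Since $J$ is nondecreasing, $U_y>0$ on $[0,s_0]$.

In any limit history satisfying the preceding count, Lemma 3 gives
$$1-z\kappa\le u_\eta(z)\le1+J(a)-J(\eta)-z\Theta(s_0).$$
Thus w.h.p. $J(a)-J(\eta)\ge\frac12z(\Theta(s_0)-\kappa)>0$, since otherwise we could construct a limit history violating this inequality. By (9) and then (8), there is a $c>0$ such that w.h.p.
$$Y\ge c\quad\text{on }[t^*+\eta,T].\tag{16}$$

### B. The Lower Bound

Now choose $s_0\in(\eta,t^*)$ so close to $t^*$ that $c\eta/h(s_0)>m(T)$. For $a\in[t^*+2\eta,T]$, (16) gives
$$y^*(a)\ge\min\Big\{m(T),\ \inf_s\frac{1+J(a)-J(a-s)}{h(s)}\Big\}.$$
Put $d=(m-\bar z)^+$. If $1/h(s)\ge m(T)$, the quotient is at least $m(a)$. Otherwise (3) shows that it is at least $m(a)-m(T)\int_0^ad$.

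Proposition 2 therefore yields
$$d(a)\le(m(a)-Y(a))^+\le m(T)\int_0^ad+e_N(a),\tag{17}$$
where $0\le e_N\le m(T)$ and $e_N(a)\to0$ in probability for each $a$. By Fubini's theorem, $\int e_N\to0$ in probability.

Also $d=0$ before $t^*$, and $d\le m(T)$ on $[t^*,t^*+2\eta]$. Gronwall's inequality gives
$$\int_0^Td\le\big(2\eta\,m(T)+o(1)\big)e^{Tm(T)}.$$
Since $\eta$ is arbitrary, $\int_0^Td\to0$ in probability. Returning to (17), we obtain
$$Y(a)\ge m(a)-o(1)\quad(a>t^*),\qquad J\ge M-o(1)\quad\text{on }[0,T].\tag{18}$$
By (8) and the continuity of $m$, the first bound is uniform on compact subsets of $(t^*,T]$.

### C. The Upper Bound

For $a-t^*<t\le a$ put
$$g(a,t)=L^{-1}K(\Theta(a-t),t)+J(t).$$
By (4), w.h.p. $g(a,\cdot)$ does not rise by more than $o(1)$ above its value at a fixed time. Since $K(\theta)/\theta$ is nonincreasing, for $a'>a$ we have
$$g(a',t)\le\rho\,g(a,t)-(\rho-1)J(t),\qquad\rho=\frac{\Theta(a'-t)}{\Theta(a-t)}.\tag{19}$$

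Let $a_k=t^*+k\delta$ and $\tau_k=\tau(a_k)$. We claim that w.h.p.
$$g(a_k,t)\le1+M(a_k)+e_k+o(1)\qquad(\tau_k\le t\le a_k),\tag{20}$$
where $e_0=0$ and $e_{k+1}=(1+C\delta)e_k+C\delta^2$.

For $a<t^*$ we have $g(a,\tau_0)\le g(a,0)+o(1)=1+o(1)$. Since $\tau_0>0$, letting $a\uparrow t^*$ in (19) proves the case $k=0$.

For the inductive step, use (19) at $t=\tau_k$, where $\rho-1=\delta/h(a_k-\tau_k)+O(\delta^2)$. By (18) and (3),
$$\begin{aligned}g(a_{k+1},\tau_k)&\le1+M(a_k)+(\rho-1)\big[1+M(a_k)-M(\tau_k)\big]+\rho e_k+o(1)\\&\le1+M(a_k)+\delta\,m(a_k)+e_{k+1}+o(1).\end{aligned}$$
Since $m$ and $\tau$ are nondecreasing, (20) follows for $k+1$. On bounded time intervals $e_k=O(\delta)$.

Given $t\in[t^*,T]$, choose $k$ with $\sqrt\delta\le a_k-t\le2\sqrt\delta$. For small $\delta$ we have $t\ge\tau_k$. By (2), (18) and (20),
$$\bar z(t)\le\frac{g(a_k,t)-J(t)-1}{\Theta(a_k-t)}\le m(a_k)+O(\sqrt\delta)+o(1).$$
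Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## VI. The Intermediate Regime

Write $L(t)=\log(N/t^2)$, and fix a small $\varepsilon>0$.

### A. Progress during One Window

**Lemma 4.** *In scaling II, let $Y(0)=0$, $v=6^{1/3}$ and $T>3$. Then $\limsup\mathbb E\,e^{-Y(T)}\le e^{1-v(T-3)}$.*

*Proof.* By (8), $\mathbb Ee^{-\nu Y(T)}\le3$ with $\nu\to\infty$. It therefore suffices to show that $Y(T)\ge v(T-3)-1$ w.h.p.

Take $A=vT+1$. If $Y$ reaches $A$, the claim follows from (8). Otherwise (8) shows that w.h.p. $E_A$ holds and $Y\ge-o(1)$ throughout.

With $s_0=3$, and writing $\Delta_sJ=J(a)-J(a-s)$,
$$y^*(a)=\min\Big\{\inf_{s\le3}\Big(\frac{1+\Delta_sJ}s+\frac{s^2}3\Big),\ \frac{\Delta_3J}3+3\Big\}.$$
Put $d(r)=(v(r-3)-\bar z(r))^+$. Then
$$\frac{\Delta_sJ}s\ge v(a-3)-\frac{vs}2-\frac1s\int_0^ad .$$
Since $v^3=6$, we have $1/s-vs/2+s^2/3\ge0$ for all $s>0$. We also have $3>3v/2$. When $1/s\ge vT+A$, we use instead the bound $\Delta_sJ/s\ge-A$. Altogether,
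$$y^*(a)\ge v(a-3)-C\int_0^ad\qquad(3\le a\le T).$$
On $[0,3]$, $d=o(1)$. Proposition 2 and Gronwall's inequality, used as in (17), give $\int_0^Td\to0$ and $Y(T)\ge v(T-3)-o(1)$. ∎

### B. The Lower Bound

Define a target curve and its scales by
$$X(t)=(1-\varepsilon)\tfrac29\mu^2t^3L(t),\qquad\sigma(t)=\Big(\frac{L(t)}{\mu X(t)}\Big)^{1/3},\qquad\ell=\frac L\sigma,\qquad\lambda=\frac{L^{1/4}}\ell .$$
Then $\sigma$ is proportional to $1/t$, and $X/\ell$ to $t^2$. While $L\ge2$, $\ell$ increases and $\lambda$ decreases.

Let $t_{k+1}=t_k+T\sigma(t_k)$, and continue as long as $L(t_k)\ge L_0$. The constants are chosen in this order: first $T$, then $t_0$ and $L_0$. Since $\dot X\le3X/t$, for large $t_0$ we have
$$X(t_{k+1})-X(t_k)\le(v'T+1)\,\ell(t_k),\qquad v'=(1-\varepsilon)^{1/3}v.$$
Measure the lag behind the target by
$$d_k=\frac{X(t_k)-\hat x_{\lambda(t_k)}(t_k)}{\ell(t_k)},$$
and suppose for now that $d_0\le0$.

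If $0\le d_k\le t_k$, center the scaling at the current soft minimum. As $t_k$ and $L(t_k)$ tend to infinity, the conditions of scaling II hold. Lemma 4 applies to every such sequence of states, so it applies uniformly once $t_0$ and $L_0$ are large. The monotonicity of $\ell$ and $\lambda$ gives
$$e^{d_{k+1}}\le1+e^{d_k+v'T+1-Y(T)}.$$
Taking $T$ large, and conditioning on the past at $t_k$, we obtain
$$\mathbb E\big[e^{d_{k+1}}\mid\mathcal F_{t_k}\big]\le1+\tfrac12e^{d_k}.$$
If $d_k<0$, center the scaling at $X(t_k)$ instead. Then (8) bounds this conditional expectation by a constant $C_T$.

It follows that
$$\mathbb E\big[e^{d_k};\ d_j\le t_j\text{ for all }j<k\big]\le2C_T .$$
The first violation of $d_k\le t_k$ thus occurs at step $k$ with probability at most $2C_Te^{-t_k}$. By (8), the probability that $Y$ falls below $-t_k$ within window $k$ is at most $3e^{-t_k}$.

The spacing of the $t_k$ is of order $1/t_k$, so these probabilities sum to less than $\varepsilon$ for large $t_0$. Outside these events, $\bar x(t)\ge(1-\varepsilon)X(t)$ throughout.

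It remains to arrange $d_0\le0$. By (18) and Lemma 1, there is a fixed time $t'\ge t_0$ at which $\hat x_{\lambda(t_0)}\ge t_0^3\log N\ge X(t_0)$ w.h.p. Start the preceding argument there, shifting the clock by $t'-t_0$.

We conclude that there is a fixed $t''$ such that, with probability at least $1-2\varepsilon$ for large $N$,
$$\bar x(t)\ge(1-3\varepsilon)\tfrac29\mu^2t^3L(t)\quad\text{for all }t\ge t''\text{ with }L(t)\ge L_0.\tag{21}$$

### C. The Tilted Mean

The upper bound must account for the loss of variability through death. Let $\pi_i=e^{\theta x_i-K(\theta)}$ and $Q(\theta)=\sum_i\pi_i^2$. Then $Q\ge1/N$, and
$$\tfrac12Q'=\operatorname{Cov}_\pi(x,\pi)=\sum_{i<j}\pi_i\pi_j(x_i-x_j)(\pi_i-\pi_j).\tag{22}$$
Every term of this sum is nonnegative.

**Lemma 5.** *For $0\le\theta\le1/3$,*
$$\mathcal LK'\le(1+1/N)\,(\phi K''+\phi'K'+1)-\tfrac1{28}\,\bar x\,Q'.$$

*Proof.* Split each event into a birth, at rate $(1+1/N)x_i$, followed by a uniform removal among the $N+1$ individuals.

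With $\omega_i=\pi_ie^{\theta\xi}$, the birth changes $K'$ by
$$\Big(\omega_i-\frac{\omega_i^2}{1+\omega_i}\Big)(x_i+\xi-K').$$
Multiply by $x_i$, average over $\xi$, and sum over $i$. The first term gives $\phi K''+\phi'K'$, plus a boundary contribution of at most $\mu/2$. The subtracted term is
$$\operatorname{Cov}_\pi(x,\psi)+\sum_ix_i\,\mathbb E\frac{\xi\omega_i^2}{1+\omega_i},\qquad\psi_i=x_i\,\mathbb E\frac{\pi_ie^{2\theta\xi}}{1+\pi_ie^{\theta\xi}} .$$
The sum is nonnegative, since $\omega^2/(1+\omega)$ increases with $\omega$. The covariance is nonnegative, since $\psi_i$ increases with $x_i$. This monotonicity survives the rule at $x=1$, which raises the expectation there by a factor of at most $e^{2\theta}<2$.

Let $\tilde\pi$ be the weights after the birth. The removal changes $K'$ on average by
$$-\frac1{N+1}\operatorname{Cov}_{\tilde\pi}\Big(x,\frac1{1-\tilde\pi}\Big)\le-\frac1{N+1}\operatorname{Cov}_{\tilde\pi}(x,\tilde\pi).$$
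The birth divides every old weight by $1+\omega_i$ and adds nonnegative terms to (22). Hence
$$\operatorname{Cov}_{\tilde\pi}(x,\tilde\pi)\ge\frac{Q'}{2(1+e^{1/3})^3}\ge\frac{Q'}{28}.$$
The total birth rate is $(N+1)\bar x$, which gives the result. ∎

### D. The Upper Bound

Put $\theta_1=3/(\mu t)$, $\theta_0=\varepsilon\theta_1$ and $w(\theta)=\theta\min(1,\theta/\theta_0)$. Define
$$W=\int_0^{\theta_1}w\ge(1-\varepsilon)\frac{\theta_1^2}2,\qquad\Phi=\frac1W\int_0^{\theta_1}wK',\qquad\mathcal I=\int_0^{\theta_1}wK''.$$
Since $K'$ is increasing, $\Phi\ge\bar x$. For the same reason, the explicit time dependence of $\Phi$ through $\theta_1$ can only decrease it.

Since $w$ is increasing, $K'(\theta_1)\le\Phi+\theta_1\mathcal I/W$. For large $t$ and $N$, Lemma 5 therefore gives
$$W\mathcal L\Phi\le(1+2\varepsilon)\Big(\frac{\mu\theta_1^3}3\Phi+\mathcal I\Big)+2W-\frac{\bar x}{28}\int_0^{\theta_1}wQ'.\tag{23}$$

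To estimate $\mathcal I$, introduce the entropy $S=K-\theta K'$, which satisfies $S'=-\theta K''$. Since $\log Q(\theta)=K(2\theta)-2K(\theta)$, convexity gives
$$-\log Q(\theta)\le S(\theta)\le-\log Q(\theta/2).$$
With $\rho(\theta)=\log\big(Q(\theta_1)/Q(\theta)\big)\ge0$, it follows that
$$\mathcal I=\frac1{\theta_0}\int_0^{\theta_0}\big(S(\theta)-S(\theta_1)\big)d\theta\le\frac2{\theta_0}\int_0^{\theta_0/2}\rho\,d\theta .$$
On the other hand, $Q\ge1/N$ gives
$$\int_0^{\theta_1}wQ'=\int_0^{\theta_1}w'(\theta)\big(Q(\theta_1)-Q(\theta)\big)d\theta\ge\frac2{\theta_0}\int_0^{\theta_0/2}\frac\theta N\,(e^\rho-1)\,d\theta .$$

For $\alpha,c>0$ and $\rho\ge0$, we have $\alpha\rho-c(e^\rho-1)\le\alpha\log^+(\alpha/c)$. The terms of (23) involving $\mathcal I$ and $Q'$ therefore sum to at most
$$(1+2\varepsilon)\Big(\log^+\frac N{\theta_1\bar x}+C_\varepsilon\Big).$$
When $\bar x\ge t^3$, the logarithm is at most $L(t)$. Enlarging $t''$ and $L_0$ if necessary, we obtain
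$$(\partial_t+\mathcal L)\Phi\le(1+5\varepsilon)\Big(\frac{2\Phi}t+\frac29\mu^2t^2L(t)\Big)\tag{24}$$
whenever $\bar x\ge t^3$, $t\ge t''$ and $L(t)\ge L_0$.

Let $\mathcal G$ be the event (21). For large $L_0$, it implies $\bar x\ge t^3$ on this range of times. Put $\gamma=2+10\varepsilon<3$, and integrate (24) for $t^{-\gamma}\Phi$, stopped when $\bar x<t^3$. Using $\Phi\ge0$ and (6),
$$\mathbb E[\bar x(t);\mathcal G]\le Ct^\gamma\log N+\frac{1+5\varepsilon}{1-10\varepsilon}\cdot\frac29\mu^2t^3\Big(L(t)+\frac2{1-10\varepsilon}\Big).$$
Since $\log N=L(t)+2\log t$, the first term is $o(t^3L(t))$ as $t\to\infty$.

Let $\mathcal R=\bar x(t)\big/\big(\frac29\mu^2t^3L(t)\big)$. We have shown that
$$\mathbb P(\mathcal G)\ge1-2\varepsilon,\qquad\mathcal R\ge1-3\varepsilon\text{ on }\mathcal G,\qquad\mathbb E[\mathcal R;\mathcal G]\le1+O(\varepsilon).$$
Hence $\mathbb E[|\mathcal R-1|;\mathcal G]=O(\varepsilon)$. Letting $\varepsilon\to0$ proves Theorem 2. ∎

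## VII. Conclusions

The divergence of mean-field theory marks a jump in the finite population. The mean birth rate is of order one before $t^*$ and is $c_\mu\log N$ just afterwards. For a short time after the jump, (3) gives $m(t)=c_\mu e^{c_\mu(t-t^*)}$.

Equation (3) supplies the missing cutoff. It says that the logarithmic number of ancestors along a characteristic, $1+\int_{t-s}^tm-h(s)m(t)$, is nonnegative at every lag $s$ and vanishes at some lag.

An intermediate regime does exist, and in it the mean birth rate grows cubically in time, up to a logarithm. The two theorems overlap when $t$ tends to infinity slowly, which shows that $m(t)\sim\frac29\mu^2t^3$.

At the other end, Theorem 2 gives $\bar x(t)/(v_\infty t)\to0$ whenever $1\ll t\ll\sqrt N$. At $t=\delta\sqrt N$, with $N\to\infty$ followed by $\delta\to0$, this ratio is asymptotic in probability to $\frac49\mu\delta^2\log\delta^{-2}$. The time needed to reach a small fixed fraction of the asymptotic velocity is thus of order $\sqrt N$.

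We have not resolved the shape of the jump at $t^*$. Nor have we treated times of order $\sqrt N$ and beyond, where the final approach to $v_\infty$ takes place.
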